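\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Controlled gradient expansion for inhomogeneous dynamical mean-field theory: Application to normal and ordered phases in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a gradient expansion of inhomogeneous dynamical mean-field theory for fermions in a trap of length $\ell$. We prove that it is correct to all orders in $1/\ell$ wherever the solution is near a nondegenerate bulk phase, with the exact impurity solver. In a homogeneous phase the first correction is an explicit nearest-neighbor term. Adding it to the local density approximation leaves an error of order $\ell^{-4}$, whereas the generalized gradient approximation of Freericks \emph{et al.} leaves one of order $\ell^{-2}$. For the Hubbard model on the cubic lattice, the expansion holds without further hypotheses for $T\ge7t$ and every interaction strength. It also survives in ordered phases, where approximations of this type have been thought to fail. For the Falicov-Kimball model at low temperature, the state of lowest free energy obeys it at all but a vanishing fraction of the sites, both in the two segregated phases and in the checkerboard phase near half filling. At every temperature, the local density approximation built on the true bulk equilibrium gives the Falicov-Kimball free energy per site to order $\ell^{-2/3}$.
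\end{abstract}

\maketitle

\section{Introduction}

Experiments on fermionic atoms in optical lattices are carried out in a trap, so each lattice site has its own chemical potential. Inhomogeneous dynamical mean-field theory (IDMFT) describes this situation by giving each site its own self-energy~\cite{idmft}. The sites are coupled through the inverse of a matrix as large as the lattice, which is costly at experimental sizes. One therefore often uses the local density approximation (LDA), in which each site is assigned the properties of a bulk system at the local chemical potential.

Freericks, Han, Mikelsons, and Krishnamurthy~\cite{fhmk} proposed a generalized gradient approximation (GGA) for IDMFT by truncating the Dyson equation at nearest neighbors. In their calculations the LDA, the GGA, and full IDMFT agreed at high temperature, but both approximations failed in the ordered phases of the Falicov-Kimball model. They attributed the failure to global constraints on the ordering pattern and judged that no variant of the approach was likely to be accurate at low temperature. Their truncation comes with no error estimate, and we know of none for any gradient correction to IDMFT.

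In this work we obtain a systematic expansion and bound its remainder. If the potential varies over a length $R$, the error after $N$ terms is at most $CN!(C/R)^N$, apart from an exponentially small boundary term (Theorem~\ref{th:exp}). The second-order term defines a new GGA, which also involves only nearest neighbors but has an error $O(R^{-4})$ (Corollary~\ref{cor}). The earlier GGA does not reproduce this term, even without interactions.

Theorem~\ref{th:exp} assumes that the solution is locally near a nondegenerate bulk phase. We prove this assumption at high temperature for all interactions (Theorem~\ref{th:high}). We also prove it, at most sites, for the global free-energy minimum of the Falicov-Kimball model in three ordered phases (Theorem~\ref{th:low} and Proposition~\ref{prop}). Finally, we show for this model that global constraints do not invalidate the LDA in the large-trap limit at any temperature (Theorem~\ref{th:all}).

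Several ingredients come from earlier work. The gradient expansion of a one-body resolvent goes back to Wigner and Kirkwood~\cite{wk}. Gradient corrections have been extracted from response functions for the one-dimensional Bose gas~\cite{riggio}, and the linear response of IDMFT was recently studied in Ref.~\cite{rolih}. That linear stability implies locality is known for self-consistent tight-binding models~\cite{tb}. Canc\`es, Kirsch, and Perrin-Roussel~\cite{ckp} formulated DMFT in terms of causal functions and proved existence of solutions for a perturbative solver. Trowbridge~\cite{trowbridge} proved a Lipschitz bound for the exact solver and a contraction theorem on the homogeneous Bethe lattice; our impurity estimates are of the same type. Error bounds for the LDA in continuum density functional theory appear in Ref.~\cite{lls}. For the Falicov-Kimball model we build on Brandt and Mielsch~\cite{bm}, Neu and Speicher~\cite{ns}, and Kennedy and Lieb~\cite{kl}.

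Section II derives the expansion and the estimates needed for each model. Section III applies them to the ordered phases of the Falicov-Kimball model and the normal phase of the Hubbard model. Section IV gives our conclusions.

\section{Formalism}

We consider, on $\Lambda\subset\mathbb Z^d$ and at temperature $T=1/\beta$,
\begin{equation}
\mathcal H=\sum_{ij\sigma}h^\sigma_{ij}c^\dagger_{i\sigma}c_{j\sigma}-\sum_{i\sigma}\mu_{i\sigma}n_{i\sigma}+U\sum_in_{i\uparrow}n_{i\downarrow},
\end{equation}
where $h^\sigma_{ij}=-t_\sigma$ for nearest neighbors and $t_\uparrow=t$. The Hubbard model has $t_\downarrow=t$ and the Falicov-Kimball model has $t_\downarrow=0$. Self-energies are diagonal in spin, and we usually suppress the spin index. We write $|i|$ for the maximum norm, $B_R=\{i:|i|\le R\}$, and $\gamma=2dt^2$.

Let $\mathcal P_a$ be the set of functions $X(z)=\int d\rho(x)/(z-x)$ with $\rho\ge0$ of mass at most $a$. Equivalently, $X$ is analytic for $\im z>0$, with $\im X\le0$ and $|X|\le a/\im z$. Such a function is determined by its values at the Matsubara frequencies $i\omega_n$, and we use the norm
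\[
\|X\|=\max_\sigma\Big[\sum_n|X_\sigma(i\omega_n)|^2\Big]^{1/2}.
\]
The set $\mathcal P_a$ is convex and compact. Every nonzero $X\in\mathcal P_1$ obeys $\im(1/X)\ge\im z$, by the Cauchy-Schwarz inequality.

Our unknown is the local cumulant $M_i=1/\zeta_i$, where $\zeta_i=z+\mu_i-\Sigma_i$. We set $M_i=0$ outside $\Lambda$. We call $M_i\in\mathcal P_1$ and hybridization functions $\Delta_i\in\mathcal P_\gamma$ \emph{physical}. The impurity step and the lattice step of IDMFT are
\begin{equation}
m(\Delta,\mu)=\frac{G}{1+\Delta G},\qquad
\Gamma_i[M]=\big[hM^{(i)}(1-hM^{(i)})^{-1}h\big]_{ii}.
\end{equation}
Here $G$ is the exact impurity Green's function, and $M^{(i)}$ is the diagonal matrix $M$ with its $i$th entry set to zero. The Schur complement formula gives $[(\zeta-h)^{-1}]_{ii}=1/(\zeta_i-\Gamma_i)$, so the IDMFT equations read
\begin{equation}
M_i=\Phi_i(M,\mu)\equiv m(\Gamma_i[M],\mu_i),\qquad i\in\Lambda .
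\label{eq:fix}
\end{equation}
A \emph{local observable} $O_i$ is any of $M_i$, $G_{ii}$, the densities, or the double occupancy. Each is a function of $\Gamma_i[M]$ and $\mu_i$.

We first show that both steps are analytic. In the next two lemmas, $r$, $\kappa_0$, and $C$ are positive constants depending only on $d$, $t$, and $T$.

\begin{lemma}\label{l:imp}
For physical $\Delta$ and real $\mu$, $m(\Delta,\mu)$ is physical and
\begin{equation}
\|\partial m/\partial\Delta\|\le\beta^2\big[4(1+\gamma\beta^2/\pi^2)^2+\pi^{-2}\big].
\label{eq:mbound}
\end{equation}
All local observables are analytic and bounded by $C$ for complex $(\Delta,\mu)$ within distance $r$ of any such point.
\end{lemma}

\begin{proof}
By H\"older's inequality, a time-ordered thermal average of operators of norm at most one has modulus at most one. Also $\iint|\Delta_\sigma(\tau-\tau')|\,d\tau\,d\tau'\le\beta\|\Delta\|$. Expand the impurity partition function $Z$ in powers of $\Delta$. The $k$th term is then at most $Z_{\rm at}(\mathrm{Re}\,\mu)(2\beta\|\Delta\|)^k/k!$, where $Z_{\rm at}$ is the atomic partition function; an imaginary part of $\mu$ contributes only unitary factors. The same bound holds for the numerators of $G(\tau)$, the densities, and the double occupancy.

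Finite baths are dense among physical $\Delta$. For a finite bath the Peierls-Bogoliubov inequality gives $Z\ge Z_{\rm at}$, and this extends by continuity. Cauchy's estimate then gives $|Z|\ge Z_{\rm at}/2$ within a uniform radius. Thus the three ratios are analytic and bounded there, and $\|G\|\le\beta\sup_\tau|G(\tau)|$.

For causality (see also Ref.~\cite{ckp}), take a finite bath. The matrix Green's function $\mathbf G$ of the impurity and bath orbitals is a compression of the resolvent of the Liouvillian, which is self-adjoint for the inner product $\langle\{X^\dagger,Y\}\rangle$. Hence $\im\mathbf G^{-1}\ge\im z$. The bath equations of motion identify the impurity entry of $\mathbf G^{-1}$ as $1/G+\Delta=1/m$. So $m\in\mathcal P_1$, and this too extends by continuity. In particular,
\[
|1+\Delta G|^{-1}=|1-m\Delta|\le1+\gamma\beta^2/\pi^2,
\]
which makes $m$ analytic and bounded after decreasing $r$.

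Finally, $\delta G(\tau)$ is the integral of $\delta\Delta$, summed over two spins, against a four-point function minus a product of two-point functions. At a physical point each of these is bounded by one, so $\|\delta G\|\le4\beta^2\|\delta\Delta\|$. Equation~(\ref{eq:mbound}) follows from $\delta m=\delta G/(1+\Delta G)^2-m^2\delta\Delta$.
\end{proof}

\begin{lemma}\label{l:lat}
If $M$ is physical, so is $\Gamma_i[M]$. The map $\Gamma$ is analytic and bounded within sup-norm distance $r$ of any physical $M$. There, at each frequency and for $j\ne i$,
\begin{equation}
\frac{\partial\Gamma_i}{\partial M_j}=u_j^2,\qquad u=(1-hM^{(i)})^{-1}he_i,\qquad|u_j|\le Ce^{-\kappa_0|i-j|}.
\label{eq:u}
\end{equation}
At physical $M$, the constants $C$ and $1/\kappa_0$ in this bound grow at most polynomially in $\beta$.
\end{lemma}

\begin{proof}
Let $G^{(i)}=(\zeta-h)^{-1}$ on the support of $M^{(i)}$. Since $\im(\zeta-h)\ge\im z$ and $|he_i|^2\le\gamma$, the function $\Gamma_i=(hG^{(i)}h)_{ii}$ lies in $\mathcal P_\gamma$.

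Following Combes and Thomas~\cite{ct}, conjugate by $e^{\kappa_0|j-i|}$. This changes $h$ by at most $2dt(e^{\kappa_0}-1)$, which we choose to be at most $\pi T/2$. The conjugated $G^{(i)}$ then has norm at most $2/|\omega_n|$. This bounds the conjugate of $(1-hM^{(i)})^{-1}=1+hG^{(i)}$, and a Neumann series extends the bound to nearby complex $M$. Differentiating $\Gamma_i$ gives Eq.~(\ref{eq:u}), and integrating Eq.~(\ref{eq:u}) bounds $\Gamma$.
\end{proof}

It follows that $\Phi$ is analytic in a uniform neighborhood of the physical set, and that its Jacobian $K=\partial\Phi/\partial M$ obeys $\|K_{ij}\|\le Ce^{-\kappa_0|i-j|}$.

A \emph{bulk phase} is a periodic physical solution $M^*$ on $\mathbb Z^d$ with constant potentials $\mu^*$. It may break translation symmetry. We call it \emph{nondegenerate} if $1-K^*$, evaluated at $M^*$, has an inverse of finite norm $A$ on bounded fields. This is a condition on the static linear response of the bulk alone. It holds if the Bloch transform of $1-K^*$ is invertible at every wave vector, since the inverse is then analytic in a strip and decays exponentially in real space.

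\begin{theorem}\label{th:exp}
Let $M^*$ be a nondegenerate bulk phase. There are $\delta,C>0$, depending only on $d,t,T,A$, with the following property. Let $1\le R'\le R$ be integers. Let the profile $\mu(x)$ have $\mu(0)=\mu^*$ and be analytic, with $|\mu(x)-\mu^*|\le\delta$, on the closed polydisc $|x|\le R$ in $\mathbb C^d$. Let $M$ be any physical solution on $\Lambda\supset B_{R'}$ such that $\mu_j=\mu(j)$ and $\|M_j-M^*_j\|\le\delta$ on $B_{R'}$. Then, for every local observable and every $N\ge1$,
\begin{equation}
\Big\|O_0-\sum_{k<N}O^{(k)}\Big\|\le CN!\,(C/R)^N+Ce^{-R'/C}.
\label{eq:main}
\end{equation}
Here $O^{(0)}$ is the bulk value. The term $O^{(k)}$ is a polynomial in the derivatives of $\mu$ at $0$, of total order $k$, whose coefficients depend only on the bulk phase. If $M^*_j=M^*_{-j}$, the odd terms vanish.
\end{theorem}

Nothing is assumed about the state outside $B_{R'}$, which may contain other phases and interfaces. For a harmonic trap of length $\ell$, $R$ is proportional to $\ell$ at points within $O(\ell)$ of the center. When $R'$ is proportional to $R$, truncation at $N\approx R/C$ gives an error exponentially small in $R$.

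\begin{proof}
\emph{Step 1: stability.} Put $\|Y\|_\kappa=\sup_je^{-\kappa|j|}\|Y_j\|$, and let $\mathrm{res}(M,\nu)=M-\Phi(M,\nu)$ for a field of potentials $\nu$. Suppose that $(M,\nu)$ and $(M',\nu')$ are both within $\delta_0$ of $(M^*,\mu^*)$ at every site. Then
\[
\mathrm{res}(M,\nu)-\mathrm{res}(M',\nu')=(1-\bar K)(M-M')-\overline{\partial_\nu\Phi}\,(\nu-\nu'),
\]
where the bars denote averages along the joining segment. Cauchy's estimate gives $\|\bar K_{ij}-K^*_{ij}\|\le C\delta_0e^{-\kappa_0|i-j|}$. Conjugation by $e^{-\kappa|j|}$ changes $\bar K$ by $O(\kappa)$. For small $\delta_0$ and $\kappa$, the conjugate of $1-\bar K$ therefore has an inverse of norm at most $2A$, and
\begin{equation}
\|M-M'\|_\kappa\le C\|\mathrm{res}(M,\nu)-\mathrm{res}(M',\nu')\|_\kappa+C\|\nu-\nu'\|_\kappa .
\label{eq:stab}
\end{equation}
Local observables at $0$ are Lipschitz in this norm, by the two lemmas. The implicit function theorem also supplies a locally unique solution $\mathcal M(\nu)$ on $\mathbb Z^d$, analytic for complex $\nu$ with $\sup_j|\nu_j-\mu^*|<2\delta$. We take $\delta$ so small that it stays within $\delta_0$ of $M^*$.

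\emph{Step 2: expansion.} Let $\nu^{L,s}_j=\mu(sj)$ on $B_L$ and $\nu^{L,s}_j=\mu^*$ elsewhere. Let $\mathcal O_L(s)$ be the observable at $0$ in the solution $\mathcal M(\nu^{L,s})$, so that $\mathcal O_0=O^{(0)}$. The increment $\mathcal O_L-\mathcal O_{L-1}$ is analytic for $|s|\le R/L$, and Eq.~(\ref{eq:stab}) bounds it there by $Ce^{-\kappa L}$. Its $k$th Taylor coefficient is thus at most $Ce^{-\kappa L}(L/R)^k$. For $k\ge1$, define $O^{(k)}$ as the sum of these coefficients over $L\ge1$. The chain rule shows that it has the stated form.

For $L\le R$, Schwarz's lemma bounds the $N$th Taylor remainder of the increment at $s=1$ by $C(N+1)e^{-\kappa L}(L/R)^N$. For $L>R$, the same expression bounds the sum of its first $N$ coefficients. Since $L^N\le N!(2/\kappa)^Ne^{\kappa L/2}$, summing over $L$ gives
\begin{equation}
\Big\|\mathcal O_R(1)-\sum_{k<N}O^{(k)}\Big\|\le CN!\,(C/R)^N .
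\label{eq:trunc}
\end{equation}
If $M^*$ is inversion symmetric, local uniqueness gives $\mathcal O_L(-s)=\mathcal O_L(s)$.

\emph{Step 3: comparison with the given solution.} Let $\hat M$ equal $M$ on $B_{R'}$ and $M^*$ elsewhere. The segment from $M$ to $\hat M$ is physical, so the decay of $K$ holds along it. The residual of $\hat M$ for the potential $\nu^{R',1}$ is therefore at most $Ce^{-\kappa_0(R'-|j|)}$ on $B_{R'}$, and it is bounded outside. Likewise, replacing $M$ by $\hat M$ changes $O_0$ by at most $Ce^{-\kappa_0R'}$. Equation~(\ref{eq:stab}) now gives $\|O_0-\mathcal O_{R'}(1)\|\le Ce^{-\kappa R'}$. Summing the increments gives the same bound for $\mathcal O_R(1)-\mathcal O_{R'}(1)$. Together with Eq.~(\ref{eq:trunc}), this proves the theorem.
\end{proof}

We now evaluate the second-order term in a homogeneous phase. Let $\epsilon_{\bf k}=-2t\sum_a\cos k_a$ and $v_{\bf k}=\partial\epsilon_{\bf k}/\partial k_1$. With $\int_{\bf k}$ the Brillouin-zone average, define
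\[
g(\zeta)=\int_{\bf k}\frac1{\zeta-\epsilon_{\bf k}},\qquad J_p=\int_{\bf k}\frac{v_{\bf k}^2}{(\zeta-\epsilon_{\bf k})^p}.
\]
Insert $\zeta_j=\zeta+j\cdot\nabla\zeta+\frac12(j\cdot\nabla)^2\zeta$ into the Dyson equation and expand. Odd terms and mixed derivatives cancel by cubic symmetry. Multiplication by $j_1$ acts as $i\partial/\partial k_1$, so the bulk Green's function satisfies $\sum_jj_1^2G_{0j}^2=J_4$ and $\sum_{jl}G_{0j}j_1G_{jl}l_1G_{l0}=J_5$. To second order in gradients,
\begin{equation}
G_{00}=g(\zeta)-\tfrac12J_4\nabla^2\zeta+J_5(\nabla\zeta)^2 .
\label{eq:G2}
\end{equation}
Now use $\Gamma_0=\zeta-1/G_{00}$ and $\zeta=1/M$. We find $\Gamma_0=\Gamma^{\rm hom}(M)+\Delta^\nabla$, where $\Gamma^{\rm hom}=\zeta-1/g$ and
\begin{equation}
\Delta^\nabla=\Big[\int_{\bf k}\frac1{1-M\epsilon_{\bf k}}\Big]^{-2}\int_{\bf k}v_{\bf k}^2\left[\frac{\nabla^2M}{2(1-M\epsilon_{\bf k})^4}+\frac{\epsilon_{\bf k}(\nabla M)^2}{(1-M\epsilon_{\bf k})^5}\right].
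\label{eq:source}
\end{equation}
The coefficients are bounded uniformly in frequency, because $1/(1-M\epsilon)=1+\epsilon/(\zeta-\epsilon)$ and the prefactor equals $(1-M\Gamma^{\rm hom})^2$.

The new GGA algorithm is as follows: (1) solve the LDA, obtaining $\bar M(x)$; (2) evaluate $\Delta^\nabla_i$ from $\bar M$, using centered nearest-neighbor differences; (3) holding $\Delta_i^\nabla$ fixed, solve at each site the homogeneous DMFT equation
\begin{equation}
M_i=m\big(\Gamma^{\rm hom}(M_i)+\Delta^\nabla_i,\ \mu_i\big)
\label{eq:gga}
\end{equation}
for the solution near $\bar M(i)$. No large matrix is inverted, and the sites are independent in step (3).

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th:exp}, let $M^*$ be homogeneous and $R$ large. Then Eq.~(\ref{eq:gga}) gives every local observable at $0$ with error at most $CR^{-4}+Ce^{-R'/C}$.
\end{corollary}

\begin{proof}
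Let $K_0$ be the restriction of $K^*$ to constant fields. The inverse of $1-K^*$ commutes with translations, so $1-K_0$ is invertible. Put $Y=(1-K_0)^{-1}(\partial_\Delta m)\Delta^\nabla$, with exact derivatives of $\bar M$ at $0$.

For small $s>0$, take the potential $\mu(sj)$ and the trial field $\bar M(sj)+s^2Y$ for $|j|\le R/2s$, and take $(\mu^*,M^*)$ outside. By Eq.~(\ref{eq:source}), the residual at a fixed site is $s^2[Y-K_0Y-(\partial_\Delta m)\Delta^\nabla]=0$ to second order. Taylor's theorem and Lemma~\ref{l:lat} bound the remainder by $O(s^3(1+|j|)^3)$ at all sites. By Eq.~(\ref{eq:stab}), the true solution agrees with the trial field up to $O(s^3)$ in the weighted norm. Hence the second-order term of $M_0$ is $Y$, and that of $\Gamma_0$ is $(\partial_M\Gamma^{\rm hom})Y+\Delta^\nabla$.

Linearizing Eq.~(\ref{eq:gga}) gives these same two expressions. Cauchy's estimates for $\bar M$ give $\|\Delta^\nabla\|=O(R^{-2})$, so the nonlinear terms are $O(R^{-4})$. They also show that centered differences change $\Delta^\nabla$ by $O(R^{-4})$. Apply Eq.~(\ref{eq:main}) with $N=4$; the third-order term vanishes.
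\end{proof}

\subsection{Application to the Falicov-Kimball model}

Write $\mu_i$ for the light-particle potential, $E_i=-\mu_{i\downarrow}$ for the heavy-particle energy, and $n_i$ and $w_i$ for the light and heavy densities. The component $M_\downarrow$ does not feed back into Eq.~(\ref{eq:fix}), so we drop it. With $a_i=z+\mu_i-\Delta_i$, the impurity solution is~\cite{bm}
\begin{align}
\Sigma_i&=Uw_i+b_i^2y_i,\qquad b_i^2=U^2w_i(1-w_i),\qquad y_i=\frac1{a_i-U(1-w_i)},\label{eq:cpa}\\
w_i&=\frac1{1+e^{\beta(E_i+\phi_i)}},\qquad\phi_i=-T\sum_ne^{i\omega_n0^+}\ln\Big(1-\frac U{a_i}\Big).\label{eq:w}
\end{align}
Note that $|\phi_i|\le|U|$, since $\partial_U\phi_i$ is an occupation number. At fixed $w\in[0,1]^\Lambda$, Eq.~(\ref{eq:cpa}) with $\Delta=\Gamma[M]$ is the coherent potential approximation (CPA).

To reach low temperatures we must follow the $\beta$ dependence of our bounds. The letter $P$ will denote constants that grow at most polynomially in $\beta$. They may depend on $d,t,U$ and a bound on $|E_i|$, but not on $\Lambda$, $w$, or $\mu_i$. We allow arbitrary real nearest-neighbor hoppings of modulus at most $t$, so that bonds can be switched off continuously.

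\begin{lemma}\label{l:cpa}
For each $w$, the CPA has exactly one physical solution. The derivatives of $\phi_i$, $n_i$, and $M_i$ with respect to $w_j$, $\mu_j$, or a hopping at $j$ are bounded by $Pe^{-|i-j|/P}$. There is a $P$ such that every bulk phase with $\sup_iw_i(1-w_i)\le1/P$ is nondegenerate, with $A\le P$.
\end{lemma}

\begin{proof}
We use the imaginary-part identity familiar from work on the analyticity of the CPA~\cite{mh}. Fix $z$ and let $\omega=\im z>0$. The CPA iteration maps the compact convex set $\{\im\Delta_i\le0,\ |\Delta_i|\le\gamma/\omega\}$ continuously into itself, so it has a fixed point.

Put $\psi=G^{(i)}he_i$ and $p_j=\omega-\im\Delta_j$, so that $\omega\le p_j\le\omega+\gamma/\omega$. We have $-\im\Delta_i=\sum_j|\psi_j|^2\im\zeta_j$ and $\im\zeta_j=\omega+b_j^2|y_j|^2p_j$. Therefore
\begin{equation}
\sum_j|\psi_jb_jy_j|^2p_j\le p_i-\omega\le\frac{\gamma}{\omega^2+\gamma}\,p_i .
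\label{eq:ward}
\end{equation}
Two solutions satisfy $\Delta_i-\Delta_i'=\sum_j\psi_j\psi_j'b_j^2y_jy_j'(\Delta_j-\Delta_j')$. By Eq.~(\ref{eq:ward}) and Cauchy-Schwarz, the supremum of $|\Delta_i-\Delta'_i|/\sqrt{p_ip'_i}$ is at most $\gamma/(\omega^2+\gamma)$ times itself. It therefore vanishes.

The Jacobian of the iteration is $\tilde K_{ij}=(\psi_jb_jy_j)^2$, and Eq.~(\ref{eq:ward}) gives $\|(1-\tilde K)^{-1}\|\le(1+\gamma/\omega^2)^2$ on bounded fields. The solution is thus smooth in the parameters and analytic in $z$, hence physical.

At Matsubara frequencies, Lemma~\ref{l:lat} gives $|\tilde K_{ij}|\le Pe^{-|i-j|/P}$. Conjugating by a weight of sufficiently small rate $1/P$, as for Eq.~(\ref{eq:stab}), gives the same kind of bound for the kernel of $(1-\tilde K)^{-1}$, uniformly in frequency. Differentiating the CPA equations then bounds the derivatives of $\Delta_i$ and $\zeta_i$ by $Pe^{-|i-j|/P}$. In the derivatives of $\phi_i$, $n_i$, and $M_i$ these are multiplied by factors $O(\omega_n^{-2})$, so the frequency sums converge.

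Finally, split $\partial_\Delta m$ into its part $m^0$ at fixed $w$ and the part due to the change of $w$. By Eq.~(\ref{eq:w}), the latter has norm at most $P\sup_iw_i(1-w_i)$. Since $\tilde K=(\partial_M\Gamma)m^0$, we have
\[
(1-m^0\partial_M\Gamma)^{-1}=1+m^0(1-\tilde K)^{-1}\partial_M\Gamma,
\]
which has norm at most $P$. A Neumann series proves the last claim.
\end{proof}

On a finite lattice, the Brandt-Mielsch functional~\cite{bm} is
\begin{equation}
\Omega(w)=-T\sum_ne^{i\omega_n0^+}\Big\{\Tr\ln(\zeta-h)+\sum_i\big[(1-w_i)\ln a_i+w_i\ln(a_i-U)-\ln(\zeta_i-\Delta_i)\big]\Big\}.
\end{equation}
It is evaluated at the CPA solution and normalized as usual, so that a free level $x$ contributes $f(x)=-T\ln(1+e^{-\beta x})$. It is stationary in $\zeta$ and $\Delta$, whence $\partial\Omega/\partial w_i=\phi_i$ and $\partial\Omega/\partial\mu_i=-n_i$. The IDMFT solutions are therefore exactly the stationary points of the free energy
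\begin{equation}
F(w)=\Omega(w)+\sum_i[E_iw_i+TI(w_i)],\qquad I(w)=w\ln w+(1-w)\ln(1-w).
\end{equation}
The minimum of $F$ is attained in the interior of $[0,1]^\Lambda$, since $I'$ diverges at the endpoints. We call any global minimizer an \emph{equilibrium solution}. It obeys every global constraint that full IDMFT imposes.

We also need an inhomogeneous form of the random-matrix representation of Neu and Speicher~\cite{ns}. Let $\Pi_i$ be independent, unitarily invariant random projections on $\mathbb C^N$ of rank $\lfloor Nw_i\rfloor$. Then
\begin{equation}
\Omega(w)=\lim_{N\to\infty}N^{-1}\Tr f(H_N),\qquad H_N=(h-\mu)\otimes1+U\bigoplus_i\Pi_i .
\label{eq:free}
\end{equation}
To see this, expand $(z-H_N)^{-1}$ about the CPA Green's function in the single-site scattering matrices $(U\Pi_i-\Sigma_i)/[1-G_{ii}(U\Pi_i-\Sigma_i)]$. The series converges for large $\im z$, and consecutive scatterings occur on different sites. Equation~(\ref{eq:cpa}) says that the normalized trace of each scattering matrix tends to zero. By Voiculescu's asymptotic freeness theorem~\cite{voic}, the normalized trace of every such product then tends to zero almost surely. The normalized partial trace of the resolvent thus tends to the CPA Green's function, at large $\im z$ and, by analyticity, at all nonreal $z$. The two sides of Eq.~(\ref{eq:free}) consequently have the same derivative with respect to the hopping, and they agree at zero hopping.

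Since $f$ is concave and $0\le f'\le1$, Eq.~(\ref{eq:free}) has three consequences at every $T$ and $U$. The function $\Omega$ is concave in the $\mu_i$. Changing the $\mu_i$ changes it by at most $\sum_i|\delta\mu_i|$. Adding or removing a bond changes it by at most $2t$.

\subsection{Application to the Fermi Hubbard model}

For the Hubbard model, Lemma~\ref{l:imp} replaces a closed-form impurity solution, and it gives an explicit bound at high temperature. Suppose that $2dt\beta<\pi$ and that $M$ is physical. Since $|M_j|\le\beta/\pi$, the vector $u$ in Eq.~(\ref{eq:u}) is bounded componentwise, at all frequencies, by $\sum_{k\ge0}(\beta|h|/\pi)^k|h|e_i$. Here $|h|$ is the matrix of absolute values. This vector has Euclidean norm at most $\sqrt\gamma/(1-2dt\beta/\pi)$. Combining this with Eq.~(\ref{eq:mbound}), we obtain
\begin{equation}
\sup_i\sum_j\|K_{ij}\|\le q\equiv\frac{\gamma\beta^2\big[4(1+\gamma\beta^2/\pi^2)^2+\pi^{-2}\big]}{(1-2dt\beta/\pi)^2}.
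\label{eq:q}
\end{equation}
The bound does not involve $U$ or the potentials, and it also holds for the Falicov-Kimball model. It decreases with temperature. For $d=3$ and $T=7t$ one has $q<0.98$, and for $d=2$ and $T=6t$ one has $q<0.76$.

\section{Results}

\subsection{Falicov-Kimball model}

As in Ref.~\cite{fhmk}, we give the two species harmonic traps of different strengths:
\[
\mu_i=\mu-\alpha V(i/\ell),\qquad E_i=E+\alpha'V(i/\ell).
\]
Here $V$ is a fixed positive quadratic form, and $\Lambda$ is a centered cube of side proportional to $\ell$.

We first describe the ordered phases. For constant potentials and periodic $w$ on $\mathbb Z^d$, let $\langle\cdot\rangle$ denote the average over sites. Let $e(w)$ be the limit of $|\Lambda|^{-1}(\Omega+E\sum_iw_i)$ over large cubes, which exists by the bond estimate. Put $\bar F(w)=e(w)+T\langle I(w)\rangle$. By Lemma~\ref{l:cpa}, the derivative of $e$ in a periodic direction $\delta w$ is $\langle(E+\phi)\delta w\rangle$.

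We consider three families of patterns $\xi$, each with a local defect density $D_i$:
\begin{itemize}
\item the empty pattern $\xi\equiv0$, with $D_i=w_i$;
\item the full pattern $\xi\equiv1$, with $D_i=1-w_i$;
\item the two checkerboards, with $D_i=\sum_{j\sim i}[w_iw_j+(1-w_i)(1-w_j)]$, summed over nearest neighbors.
\end{itemize}
The first two are the segregated phases that meet when the mixture phase separates. A family satisfies the \emph{Peierls condition} with constant $\lambda>0$ if
\begin{equation}
e(w)-e(\xi)\ge\lambda\langle D(w)\rangle\quad\text{for all periodic }w .
\label{eq:peierls}
\end{equation}

One elementary estimate will be used repeatedly. Let $\xi^{(i)}$ be the pattern of the family nearest to $w$ at site $i$. Then
\[
|w_j-\xi^{(i)}_j|\le2\sum_{|k-i|\le|j-i|}D_k .
\]
For the checkerboards, replace $w$ by $1-w$ on one sublattice and call the result $x$. The bond term becomes $x_k(1-x_l)+x_l(1-x_k)$, which bounds both $|x_k-x_l|$ and $\min(x_k,1-x_k)$, and we sum it along a path from $i$ to $j$. For the other families the estimate is immediate. Hence, if $X_i(w)$ is translation covariant and $|\partial X_i/\partial w_j|\le ce^{-|i-j|/P}$, then
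\begin{equation}
\big\langle|X_i(w)-X_i(\xi^{(i)})|\big\rangle\le cP\langle D\rangle,\qquad|\langle X(w)\rangle-\langle X(\xi)\rangle|\le cP\langle D\rangle .
\label{eq:local}
\end{equation}
For the second inequality, group the sites into adjacent pairs and use one pattern for both members of a pair. The sum of $X$ over a pair is the same in the two checkerboards.

\begin{proposition}\label{prop}
(a) Suppose that the empty pattern minimizes $e$ at zero temperature for the potentials $(\mu,E-2\lambda)$. Then it satisfies Eq.~(\ref{eq:peierls}) at $(\mu,E)$ for $T\le\lambda/(2\ln2)$. The same holds for the full pattern, with $E+2\lambda$ in place of $E-2\lambda$.

(b) Let $U\ne0$ and $W^2=4d^2t^2+U^2/4$. For all sufficiently small $T$, the checkerboards satisfy Eq.~(\ref{eq:peierls}) with $\lambda=U^2t^2/(32W^3)$, for $(\mu,E)$ within $1/P$ of $(U/2,-U/2)$.
\end{proposition}

Part (a) covers the entire interiors of the two segregated phases in the bulk zero-temperature phase diagram, which we define by using $f(x)=\min(x,0)$ in Eq.~(\ref{eq:free}).

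\begin{proof}
(a) The matrix $H_N(w)-H_N(0)$ has rank at most $N\sum_iw_i$, so the two eigenvalue counting functions differ by at most this number. The function $f(x)-\min(x,0)$ has total variation $2T\ln2$. Thus $e(w)-e(0)$ differs from its zero-temperature value by at most $2T\ln2\,\langle w\rangle$. By hypothesis, that value is at least $2\lambda\langle w\rangle$. The full pattern is treated in the same way.

(b) We extend the argument of Kennedy and Lieb~\cite{kl} to Eq.~(\ref{eq:free}). At the symmetric point, $H_N=h+US/2$ with $S=\bigoplus_i(2\Pi_i-1)$ and $S^2=1$. Use
\[
f(x)=\frac x2-T\ln2-T\sum_{n\ge0}\ln(1+x^2/\omega_n^2).
\]
The linear term cancels $E\sum_iw_i$ up to a constant. Write $H_N^2=X+Y$, with $X=h^2+U^2/4\le W^2$ and $Y=U(hS+Sh)/2$. Conjugation by the sublattice sign preserves $X$ and reverses $Y$. With $\hat Y=(\omega^2+X)^{-1/2}Y(\omega^2+X)^{-1/2}$, it follows that
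\[
\Tr\ln(\omega^2+H_N^2)-\Tr\ln(\omega^2+X)=\tfrac12\Tr\ln(1-\hat Y^2)\le-\frac{\Tr Y^2}{2(\omega^2+W^2)^2}.
\]
For a checkerboard, $Y=0$. In general, $N^{-1}\Tr\Pi_i\Pi_j\to w_iw_j$ for $i\neq j$, so $N^{-1}\Tr Y^2\to U^2t^2\sum_iD_i$ up to boundary terms. Therefore
\[
e(w)-e(\xi)\ge\frac{U^2t^2}2\,T\sum_{n\ge0}\frac{\langle D\rangle}{(\omega_n^2+W^2)^2}.
\]
The coefficient of $\langle D\rangle$ tends to $U^2t^2/(16W^3)=2\lambda$ as $T\to0$. Applying Eq.~(\ref{eq:local}) to $n_i$ and $w_i$ shows that moving the potentials changes $e(w)-e(\xi)$ by at most $P(|\delta\mu|+|\delta E|)\langle D\rangle$.
\end{proof}

We can now treat the trapped ordered state.

\begin{theorem}\label{th:low}
Fix one of the three families and $\lambda>0$. There is a $T_0>0$, depending only on $d,t,U,\lambda$ and a bound on $|E_i|$, such that the following holds for $0<T<T_0$. Let $\Lambda'$ be the set of sites at whose local potentials Eq.~(\ref{eq:peierls}) holds. At these potentials, each pattern continues to a nondegenerate bulk phase. Every equilibrium solution in the trap obeys the gradient expansion about one of these phases, with error $O(\ell^{-N})$ after $N$ terms for every $N$, at all sites of $\Lambda'$ except for
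\[
O(\ell^{d-1/2}\ln^{2d}\ell)
\]
of them.
\end{theorem}

At the good sites, the LDA thus has error $O(\ell^{-2})$. In the segregated phases, Eq.~(\ref{eq:gga}) has error $O(\ell^{-4})$.

\begin{proof}
Let $\theta=\exp(-\sqrt{\beta\lambda})$. As $T\to0$, we have $P\theta\to0$ and $T\ln\theta\to0$, and eventually $e^{-\beta\lambda/2}\le\theta/2$.

\emph{Step 1: the bulk phase.} Perturb one site per period in Eq.~(\ref{eq:peierls}). This gives $E+\phi_i(\xi)\ge\lambda$ where $\xi_i=0$, and $E+\phi_i(\xi)\le-\lambda$ where $\xi_i=1$. By Lemma~\ref{l:cpa}, these inequalities hold with $\lambda/2$ for all $w$ within $\theta$ of $\xi$. Equation~(\ref{eq:w}) therefore maps such configurations, with the symmetry of $\xi$, to configurations within $\theta/2$ of $\xi$.

Brouwer's theorem gives a solution $w^\xi$, which is nondegenerate by Lemma~\ref{l:cpa}. It equals $\eta_0$ where $\xi_i=0$ and $1-\eta_1$ where $\xi_i=1$, with $\eta_0,\eta_1\le\theta/2$. If one of the values $0,1$ does not occur in $\xi$, we set the corresponding $\eta$ to zero. For the second checkerboard we take the translate of $w^\xi$.

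\emph{Step 2: defects cost free energy.} Let $w$ be periodic. Whenever $w_i$ is within $\theta$ of a value $0$ or $1$ that occurs in $\xi$, replace it by $\eta_0$ or $1-\eta_1$, respectively. Call the result $w'$, and define $\tilde w_i\in[0,1]$ by
\[
w'=\eta_0+(1-\eta_0-\eta_1)\tilde w .
\]
On the segment from $w'$ to $w$ only the replaced entries move, and for them $TI''\ge T/\theta$. This exceeds the norm of the Hessian of $e$, which is at most $P$. So $\bar F$ is convex on the segment. At a replaced site, its gradient at $w'$ is $\phi_i(w')-\phi_i(w^{\xi^{(i)}})$, where $\xi^{(i)}$ is the pattern nearest to $\tilde w$ at $i$. The first inequality in Eq.~(\ref{eq:local}) gives
\[
\bar F(w)\ge\bar F(w')-P\theta\langle D(\tilde w)\rangle .
\]

Next, let $I^0_i=(1-\tilde w_i)I(\eta_0)+\tilde w_iI(\eta_1)\le0$, and write
\begin{align*}
\bar F(w')&=e(\tilde w)+\langle X(\tilde w)\rangle+T\langle I(w')-I^0\rangle,\\
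X_i&=(w_i'-\tilde w_i)\int_0^1\big[E+\phi_i\big(\tilde w+s(w'-\tilde w)\big)\big]ds+TI_i^0 .
\end{align*}
As a function of $\tilde w$, $X$ satisfies the hypothesis of Eq.~(\ref{eq:local}) with $c=P\theta$. The difference $I(w'_i)-I^0_i$ vanishes at replaced sites. At the other sites it is at least $-2(1+|\ln\theta|)D_i(\tilde w)$. This follows from $I(x)=I(1-x)\ge-(1+|\ln\theta|)x$ for $x\ge\theta$, together with $\eta_0,\eta_1\le\theta/2$.

Since $\bar F(w^\xi)=e(\xi)+\langle X(\xi)\rangle$, Eqs.~(\ref{eq:peierls}) and (\ref{eq:local}) now give, for small $T$,
\begin{equation}
\bar F(w)-\bar F(w^\xi)\ge\big[\lambda-P\theta-2T(1+|\ln\theta|)\big]\langle D(\tilde w)\rangle\ge\frac\lambda2\langle D(\tilde w)\rangle .
\label{eq:coerc}
\end{equation}
Call a site \emph{bad} if $D_i(\tilde w)>0$. This property does not depend on $\eta_0$ or $\eta_1$, and it implies $D_i(\tilde w)\ge\theta/2$. On a ball with no bad sites, $w$ is within $\theta$ of a single pattern.

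\emph{Step 3: the trap has few bad sites.} Let $w$ be an equilibrium solution. Tile $\Lambda$ by cubes of even side $L\approx\ell^{1/2}$, discarding the incomplete ones. In a cube $Q$ that meets $\Lambda'$, freeze the potentials at their values at a site of $\Lambda'$ and cut the surface bonds. For any configuration, this changes $F$ by $O(L^{d+1}/\ell+L^{d-1})$.

Inserting $w^\xi$ into $Q$ cannot lower the true $F$. Hence the periodic continuation of $w|_Q$ has $\bar F-\bar F(w^\xi)=O(\ell^{-1/2})$. By Eq.~(\ref{eq:coerc}), these cubes contain $O(\ell^{d-1/2})$ bad sites in total.

\emph{Step 4: the remaining sites.} Put $\rho=2\lceil\ln^2\ell\rceil$. Discard all sites within $\rho$ of one of these bad sites or of a cube face. The total number discarded is $O(\ell^{d-1/2}\rho^d)$.

Take a remaining site of $\Lambda'$ as the origin, and let $w^\xi$ be the bulk phase at its potentials whose pattern matches $w$ on $B_\rho$. Both $w$ and $w^\xi$ satisfy Eq.~(\ref{eq:w}), and the slope of the Fermi function between them is at most $\beta\theta$. With $x_j=|w_j-w_j^\xi|\le1$, Lemma~\ref{l:cpa} gives, on $B_\rho$,
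\[
x_j\le C\rho/\ell+Ce^{-(\rho-|j|)/P}+P\theta\sum_ke^{-|j-k|/P}x_k .
\]
The last operator has norm below $1/2$, both on bounded fields and with the weight $e^{-\max(\rho-|j|,0)/2P}$. Thus $x_j\le C\rho/\ell+Ce^{-(\rho-|j|)/2P}$.

By Lemma~\ref{l:cpa} again, $M$ tends to the bulk phase uniformly on $B_{\rho/2}$ as $\ell\to\infty$. Theorem~\ref{th:exp} applies with $R$ proportional to $\ell$ and $R'=\rho/2$. The term $e^{-R'/C}$ is smaller than every power of $1/\ell$.
\end{proof}

A weaker statement needs no knowledge of the phase diagram. Let $f_{\rm b}(\mu,E)$ be the limit of $|\Lambda|^{-1}\min_wF$ over large cubes with constant potentials. The minimum runs over all $w$, so it includes ordered, incommensurate, and phase-separated states.

\begin{theorem}\label{th:all}
For every $T>0$ and every $U$,
\begin{equation}
\Big|\min_wF-\sum_{i\in\Lambda}f_{\rm b}(\mu_i,E_i)\Big|\le C\ell^{d-2/3},
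\end{equation}
with $C$ independent of $T,U,\mu,E$. For almost every $(\mu,E)$, the densities $n_i$ and $w_i$ of any equilibrium solutions converge weakly, as functions of $i/\ell$, to the LDA profiles $-\partial_\mu f_{\rm b}$ and $\partial_Ef_{\rm b}$.
\end{theorem}

\begin{proof}
Regard $\min_wF$ as a function $\mathcal F(V)$ of the site values $V_i$, and let $\hat f(V)=f_{\rm b}(\mu-\alpha V,E+\alpha'V)$. Both functions are concave and Lipschitz, by Eq.~(\ref{eq:free}). Tiling a large box by copies of a box $Q$ and cutting bonds shows that $\mathcal F_Q=|Q|\hat f(V)+O(|\partial Q|)$ for constant $V$.

Tile $\Lambda$ by cubes of side $L$, and let $V_Q$ be the mean of $V$ on each piece $Q$. Then
\begin{equation}
0\le\sum_Q|Q|\hat f(V_Q)-\sum_i\hat f(V_i)\le CL^2\ell^{d-2}.
\label{eq:jensen}
\end{equation}
The left inequality is Jensen's. For the right one, write $\hat f$ as an affine function minus a superposition of functions $|V-V_0|$ with bounded total weight. Each of these contributes only on pieces that cross the ellipsoid $V=V_0$. Those pieces contain $O(L\ell^{d-1})$ sites, and each site contributes $O(L/\ell)$.

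For the upper bound, cut the bonds between pieces and close each complete cube into a torus, at total cost $O(\ell^d/L)$. Averaging the potential over the translations of a torus and using concavity gives $\mathcal F_Q(V)\le\mathcal F_Q(V_Q)$. On the incomplete cubes, replacing $V$ by $V_Q$ costs $O(L^2\ell^{d-2})$ in total. Now apply Eq.~(\ref{eq:jensen}).

For the lower bound, let $V^{(k)}$ be the piecewise constant potential for the $k$th of the $L^d$ positions of the tiling. The average of the $V^{(k)}$ is $V+O(L^2/\ell^2)$, since the linear terms cancel. The exception is a boundary layer of $O(L\ell^{d-1})$ sites, where the error is $O(L/\ell)$. Concavity, bond cutting, and Eq.~(\ref{eq:jensen}) give
\[
\mathcal F(V)\ge L^{-d}\sum_k\mathcal F(V^{(k)})-CL^2\ell^{d-2}\ge\sum_i\hat f(V_i)-C\ell^d/L-CL^2\ell^{d-2}.
\]
Choosing $L\approx\ell^{2/3}$ proves the estimate.

For the densities we use Griffiths' convexity argument. Add $s\chi(i/\ell)$ to $\mu_i$, with $\chi$ a smooth test function. Freezing the potentials on cubes shows that $\ell^{-d}\min F$ converges to $\int f_{\rm b}(\mu(x)+s\chi(x),E(x))\,dx$. The number $-\ell^{-d}\sum_i\chi(i/\ell)n_i$ is a supergradient of the concave function $\ell^{-d}\min F$ at $s=0$. It therefore converges to the derivative of the limit whenever that derivative exists. This is so for almost every $(\mu,E)$, by Fubini's theorem, because the concave function $f_{\rm b}$ is differentiable almost everywhere. The argument for $w_i$ is the same.
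\end{proof}

\subsection{Hubbard model}

In the normal phase, Eq.~(\ref{eq:q}) removes the hypotheses on the solution from Theorem~\ref{th:exp}.

\begin{theorem}\label{th:high}
Suppose that $2dt\beta<\pi$ and $q<1$; on the cubic lattice it suffices that $T\ge7t$. For every $U$, every $\Lambda$, and all real potentials, IDMFT has exactly one physical solution. The bulk phase is homogeneous and nondegenerate. At every site around which $\Lambda$ contains a ball $B_R$ where the potential is as in Theorem~\ref{th:exp}, Eq.~(\ref{eq:main}) and Corollary~\ref{cor} hold with $R'=R$. The constants do not depend on $U$ or $\Lambda$.
\end{theorem}

\begin{proof}
The physical set is convex and complete, and $\Phi$ maps it into itself. By Eq.~(\ref{eq:q}), $\Phi$ is a contraction. This gives existence and uniqueness, hence homogeneity of the bulk phase, and $A\le1/(1-q)$.

Let $M'$ be the physical solution on $\mathbb Z^d$ with potential $\nu^{R,1}$. The contraction property puts it within $C\delta$ of $M^*$, so $M'=\mathcal M(\nu^{R,1})$. Since $\|\bar K\|\le q$ along every physical segment, Eq.~(\ref{eq:stab}) holds for any two physical fields with the same real potential, however far apart they are. For the potential $\nu^{R,1}$, the trapped solution $M$ has zero residual on $B_R$ and bounded residual outside. Hence $\|M-M'\|_\kappa\le Ce^{-\kappa R}$, and Eq.~(\ref{eq:trunc}) completes the proof.
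\end{proof}

The range $T\ge7t$ contains the four highest temperatures in Tables I and II of Ref.~\cite{fhmk}, including the one whose entropy per particle is closest to the value fitted there to experiment.

We finish by comparing with the GGA of Ref.~\cite{fhmk}. It is enough to take $U=0$, where $K=0$, and the center of the trap $\mu_i=\mu-t\sum_ai_a^2/\ell^2$. There $\nabla\zeta=0$ and $\nabla^2\zeta=-2dt/\ell^2$. Let $g_j=g(\zeta_j)$, and let $g^1_j=(1-\zeta_jg_j)/(2dt)$ be the nearest-neighbor LDA Green's function. Equations (6) and (8) of Ref.~\cite{fhmk} give
\begin{equation}
\Big(\zeta_0-\sum_{j\sim0}\frac{t^2}{\zeta_j}\Big)(G^{\rm old}_{00}-g_0)=\sum_{j\sim0}\Big[t(g^1_0-g^1_j)-\frac{t^2}{\zeta_j}(g_j-g_0)\Big].
\label{eq:old}
\end{equation}
To order $\ell^{-2}$, each sum of differences is a derivative with respect to $\zeta$ times $\nabla^2\zeta$. Insert $g=\zeta^{-1}+2dt^2\zeta^{-3}+6d(2d-1)t^4\zeta^{-5}+\cdots$, and expand $J_4$ in Eq.~(\ref{eq:G2}) in the same way. At large $|\zeta|$,
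\begin{align}
G^{\rm old}_{00}-g_0&=-\Big[\frac{t^2}{\zeta^4}+\frac{(20d-12)t^4}{\zeta^6}+\cdots\Big]\nabla^2\zeta+O(\ell^{-4}),\\
G_{00}-g_0&=-\Big[\frac{t^2}{\zeta^4}+\frac{(20d-10)t^4}{\zeta^6}+\cdots\Big]\nabla^2\zeta+O(\ell^{-4}).
\end{align}
The coefficients differ in every dimension. The earlier GGA therefore has an error of order $\ell^{-2}$, the same order as the LDA, while Eq.~(\ref{eq:gga}) has an error $O(\ell^{-4})$.

The printed Eq.~(11) of Ref.~\cite{fhmk} labels one nearest-neighbor Green's function by site $I$ instead of $I+\delta$. Taken literally, it omits the first term on the right of Eq.~(\ref{eq:old}), which reverses the sign of the leading correction. Its error is then also of order $\ell^{-2}$.

\section{Conclusion}

We have shown that the LDA is the first term of an asymptotic expansion of IDMFT, and we have bounded the remainder at every order. In a homogeneous phase, the next term needs only one further single-site calculation per lattice site. It reduces the error from second to fourth order in the gradients. The difference between this GGA and the LDA thus measures the LDA error to leading order.

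Ordering does not by itself obstruct the expansion. In the segregated and checkerboard phases of the Falicov-Kimball model, the global minimum of the free energy follows the local bulk phase at all but a vanishing fraction of the sites. The only information left to the trap as a whole is which of the two checkerboards occurs at a given place. The LDA must, however, be built on the bulk state of lowest free energy, with broken symmetry allowed.

Our results concern the IDMFT equations at fixed chemical potentials, and they do not estimate the error of DMFT itself. They do not describe interfaces, facets, or critical points. The checkerboard window of Proposition~\ref{prop} shrinks as a power of $T$. For the Hubbard model at low temperature, closeness to a nondegenerate phase remains a hypothesis. We have not evaluated the constants in the remainders, so the small traps simulated at low temperature in Ref.~\cite{fhmk} may lie outside the asymptotic regime. A numerical test of Eq.~(\ref{eq:gga}) at those parameters would be a natural next step.

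\end{document}
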